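\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\mcS}{\mathcal S}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mcU}{\mathcal U}
\newcommand{\mcN}{\mathcal N}
\newcommand{\mcW}{\mathcal W}
\newcommand{\mcB}{\mathcal B}
\newcommand{\mcH}{\mathcal H}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\title[Landau--de Gennes equilibria beyond the Oseen--Frank limit]{Landau--de Gennes equilibria beyond the Oseen--Frank limit:\\ dense energy spectrum and bubble towers}
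\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study non-minimising critical points of the two-dimensional Landau--de Gennes energy as the elastic constant $\e^2$ tends to zero. For planar boundary data of nonzero degree on a star-shaped domain, the critical values fill an interval of length of order $|\log\e|$ with bounded gaps. The energy quantisation known for Ginzburg--Landau vortices therefore fails. In the interior, equilibria of bounded energy split into an Oseen--Frank equilibrium and finitely many harmonic spheres, with no loss of energy and no necks. This holds for every vacuum manifold. We show that $k$ spheres cannot concentrate below the scale $\e^{2k/(2k+1)}$, and we find the law that relates the scales of nested spheres. For radial anchoring on the disc we construct towers of every height $k$. Their energy differs from its limit by an explicit multiple of $\e^{2/(2k+1)}$.
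\end{abstract}

\maketitle

\section{Introduction}

A nematic liquid crystal can be modelled by a unit vector field, as in the Oseen--Frank theory, or by a field of symmetric traceless matrices, as in the Landau--de Gennes theory. The second model contains a small length $\e$ and is expected to reduce to the first as $\e\to0$. For ground states this is well understood. In two dimensions, Di Fratta, Robbins, Slastikov and Zarnescu \cite{DRSZ} computed the first correction to the ground-state energy, which has order $\e^2$.

This paper concerns the other equilibria, among them the transition states between stable textures. For these the two theories differ substantially. The correction found in \cite{DRSZ} is negative and is not scale invariant, so it competes with the conformally invariant Oseen--Frank energy at small scales. The competition creates equilibria with no Oseen--Frank counterpart, and it determines their structure.

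\subsection{The two theories}
Let $\mcS_0$ be the space of symmetric traceless $3\times3$ matrices, with inner product $Q:P=\tr(QP)$. On a domain $\Omega\subset\RR^2$ the Landau--de Gennes energy is
\begin{equation}\label{eq:E}
\mcE_\e[Q]=\int_\Omega\frac12|\nabla Q|^2+\frac1{\e^2}f(Q),\qquad
f(Q)=-\frac{a^2}2\tr Q^2-\frac{b^2}3\tr Q^3+\frac{c^2}4(\tr Q^2)^2-f_* .
\end{equation}
Here $a^2,b^2,c^2>0$, and $f_*$ is chosen so that $\min f=0$. The zero set of $f$ is the projective plane
\[
\mcS_*=\{Q[n]:n\in\Sp^2\},\qquad Q[n]=s_+\big(n\otimes n-\tfrac13I\big),\qquad s_+=\frac{b^2+\sqrt{b^4+24a^2c^2}}{4c^2}.
\]
On the normal space to $\mcS_*$ at $Q[n]$, the Hessian of $f$ has the double eigenvalue $b^2s_+$ and the eigenvalue
\[
\nu=2a^2+\tfrac13b^2s_+ ,
\]
whose eigenvector is $Q[n]$. On $\mcS_*$-valued maps, \eqref{eq:E} is the one-constant Oseen--Frank energy $\mcE_0[Q[n]]=s_+^2\int|\nabla n|^2$. Its critical points are harmonic maps.

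\subsection{State of the art}
The convergence of minimisers to harmonic maps was studied in \cite{MZ,NZ} in three dimensions, and in \cite{BPP,GM,Can,MRVS} in two dimensions, where point defects may appear. For planar orientable boundary data of nonzero degree, it is shown in \cite{DRSZ} that $\min\mcE_\e=\mcE_0[Q_0]-\e^2\mcW(Q_0)+o(\e^2)$, where $Q_0$ is an Oseen--Frank minimiser and $\mcW$ is explicit. When the director is conformal,
\begin{equation}\label{eq:W}
\mcW(Q[n])=\frac{3s_+^2}{\nu}\int|\nabla n|^4 .
\end{equation}

Much less is known about other critical points. Ignat, Nguyen, Slastikov and Zarnescu \cite{INSZ} found five of them in a disc with symmetric data. The convergence of solutions away from singularities is treated in \cite{MRVS}. The natural model for a general theory is the complex Ginzburg--Landau equation, which also guides computations of nematic solution landscapes \cite{HM}. For that equation, in a star-shaped domain, all solutions obey quantisation laws. Along a subsequence, the energy divided by $\pi|\log\e|$ tends to an integer, and the potential energy is quantised as well \cite{BBH,BMR,CM}.

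The Oseen--Frank energy has a further source of non-compactness, the bubbling of harmonic spheres \cite{SU}. For sequences of harmonic maps, the bubbles account for all the lost energy and are joined without necks \cite{Par,QT}. For approximations of the Dirichlet energy this can fail: Li and Wang \cite{LiW} gave a counterexample for the Sacks--Uhlenbeck functional. Bubbling for Ginzburg--Landau approximations was analysed by Lin and Wang \cite{LW1,LW2}, who proved the energy identity when the target is a round sphere. Da Lio and Gianocca \cite{DG} obtained pointwise neck estimates in that case. We know of no earlier proof for a general target.

\subsection{Contributions of the present work}
Our first result is that the Ginzburg--Landau picture is wrong for Landau--de Gennes equilibria. For every planar boundary condition of degree $m\ne0$ on a star-shaped domain, every number between $0$ and $\pi s_+^2|m||\log\e|$ lies within a bounded distance of a critical value.

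Next we describe all families of equilibria with bounded energy. We prove the energy identity and the absence of necks for an arbitrary vacuum manifold, together with an optimal lower bound on the size of bubbles. The reason is a sign. The bulk energy enters the Pohozaev identity so as to make the radial derivative in a neck smaller than the angular one, and the angular derivative decays. For nested bubbles we turn this inequality into an exact balance law. Its coefficient is the functional \eqref{eq:W}, evaluated on the smallest bubble.

Finally, for radial anchoring on the disc, we show that symmetric equilibria of bounded energy are towers of bubbles and that every height $k\ge1$ occurs. We obtain the energies
\[
4\pi s_+^2(2k+1)\Big(1-4\big(4\e^2/\nu\big)^{\frac1{2k+1}}+o\big(\e^{\frac2{2k+1}}\big)\Big).
\]
So the exponent $2$ of \cite{DRSZ} is the first term of the sequence $2,\frac23,\frac25,\dots$. At logarithmic energies we find point singularities that are periodic in $\log|x|$ and whose bulk energy takes a continuum of values.

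The bubbling results are interior ones, and we do not analyse concentration at the boundary. The existence of towers of prescribed height is proved only for the radial data.

Several of our tools are classical. Min--max methods were applied to the Ginzburg--Landau equation in \cite{AB,ZZ}, and differentiating a min--max level is an idea of Struwe \cite{Str}. The construction of the bubble tree and the decay of angular energy follow \cite{Par,QT}. Expansions in the necks of harmonic maps appear in \cite{Yin}, and towers for a scalar critical equation in \cite{dPDM}.

\subsection{Outline}
Section~\ref{sec:main} states the general results, which are proved in Sections~\ref{sec:spec}--\ref{sec:bal}. Section~\ref{sec:disc} applies them to the disc.

\section{Statement of main results}\label{sec:main}

Let $\Omega$ be bounded, smooth and simply connected. Let $n_b\in C^\infty(\partial\Omega,\Sp^2)$ satisfy $n_b\cdot e_3=0$ and have degree $m\neq0$ as a map into the equator. Set
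\[
\mcU=\{Q\in H^1(\Omega,\mcS_0):Q=Q[n_b]\text{ on }\partial\Omega\}.
\]
An \emph{equilibrium} is a critical point of $\mcE_\e$ on $\mcU$. It is smooth up to the boundary and solves
\begin{equation}\label{eq:EL}
\Delta Q=\e^{-2}\nabla f(Q).
\end{equation}
The maximum principle for $|Q|^2$ gives $|Q|\le\sqrt{2/3}\,s_+$. The letters $C$ and $\kappa$ denote positive constants independent of $\e$, and $\alpha_\e\ll\beta_\e$ means $\alpha_\e/\beta_\e\to0$.

\subsection{The energy spectrum}

\begin{theorem}\label{thm:spec}
Assume that $\Omega$ is strictly star-shaped. There is a constant $C_*$ with the following property. For every $\e\in(0,1)$ and every
\[
E\in\big[0,\ \pi s_+^2|m||\log\e|\big]
\]
there is an equilibrium $Q$ with $|\mcE_\e[Q]-E|\le C_*$.
\end{theorem}

\begin{remark}
For every $\beta\in[0,\pi s_+^2|m|]$ there are therefore equilibria of energy $\beta|\log\e|+O(1)$, and the number of critical values is at least $\kappa|\log\e|$. Moreover, for each $N$ there are $N$ equilibria whose energies stay bounded as $\e\to0$.
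\end{remark}

\subsection{Equilibria of bounded energy}
The next result uses no special property of $f$. Let $F\in C^\infty(\RR^L,[0,\infty))$ vanish exactly on a compact submanifold $\mcN$ without boundary. Assume that $D^2F$ is positive definite on the normal spaces of $\mcN$. Let $U\subset\RR^2$ be open and $K\ge1$. We call a sequence of smooth maps $u_\e:U\to\RR^L$, with $\e\to0$, \emph{admissible} if
\begin{equation}\label{eq:adm}
\Delta u_\e=\e^{-2}\zeta_\e\nabla F(u_\e),\qquad |u_\e|\le K,\qquad \int_U\frac12|\nabla u_\e|^2+V_\e\le K .
\end{equation}
Here $V_\e=\e^{-2}\zeta_\e F(u_\e)$, and the smooth weights satisfy $K^{-1}\le\zeta_\e\le K$ and $|\nabla\zeta_\e|\le K$. The weight is included to cover Riemannian surfaces, in isothermal coordinates. Equilibria of bounded energy are admissible, with $F=f$ and $\zeta_\e=1$.

A \emph{bubble} is a nonconstant smooth harmonic map $\omega:\RR^2\to\mcN$ of finite energy. It extends smoothly to the Riemann sphere \cite{SU}.

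\begin{theorem}\label{thm:bub}
Let $u_\e$ be admissible. Along a subsequence there are a smooth harmonic map $u_0:U\to\mcN$, finitely many bubbles $\omega_i$, points $x_i=x_i^\e\to p_i\in U$ and scales $\lambda_i=\lambda_i^\e$ with $\e\ll\lambda_i\ll1$, such that the following hold.
\begin{enumerate}
\item[(i)] We have $V_\e\to0$ in $L^1_\loc(U)$, and
\begin{equation}\label{eq:dec}
u_\e-u_0-\sum_i\Big(\omega_i\Big(\frac{\cdot-x_i}{\lambda_i}\Big)-\omega_i(\infty)\Big)\longrightarrow0\quad\text{in }H^1_\loc(U)\cap L^\infty_\loc(U).
\end{equation}
The energy densities converge to $\frac12|\nabla u_0|^2+\sum_i\big(\frac12\int|\nabla\omega_i|^2\big)\delta_{p_i}$. Each $u_\e(x_i+\lambda_i\cdot)$ converges to $\omega_i$ in $C^1_\loc$ off a finite set, and for $i\ne j$
\[
\frac{\lambda_i}{\lambda_j}+\frac{\lambda_j}{\lambda_i}+\frac{|x_i-x_j|}{\lambda_i+\lambda_j}\to\infty .
\]
\item[(ii)] Let $k\ge0$ be the largest number of bubbles that share the same point $p_i$. On each compact subset of $U$,
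\begin{equation}\label{eq:rate}
|\nabla u_\e|\le C\e^{-\frac{2k}{2k+1}},\qquad \dist(u_\e,\mcN)\le C\e^{\frac2{2k+1}} .
\end{equation}
\end{enumerate}
\end{theorem}

The gradient bound is attained by Landau--de Gennes equilibria for every $k$; see Theorem~\ref{thm:disc}.

\subsection{The balance law}
We return to \eqref{eq:EL}. Every bubble in $\mcS_*$ has the form $Q[n]$ with $n$ conformal, so \eqref{eq:W} applies to it, with the integral taken over $\RR^2$.

We say that the bubbles at a point $p$ form a \emph{tower of height $k$} if there are $k$ of them and they can be given a common centre. This is automatic when $k=1$. We label them so that $\lambda_1\ll\dots\ll\lambda_k$. With $Q_0$ denoting the limit map, we set $\omega_{k+1}=Q_0(p+\cdot)$ and $\lambda_{k+1}=1$. Define linear maps $A_i,B_i:\RR^2\to\mcS_0$ by
\[
\omega_i(y)=\omega_i(0)+A_iy+O(|y|^2)\quad(y\to0),\qquad
\omega_i(y)=\omega_i(\infty)+B_i\frac{y}{|y|^2}+O(|y|^{-2})\quad(y\to\infty),
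\]
and write $A:B=Ae_1:Be_1+Ae_2:Be_2$.

\begin{theorem}\label{thm:bal}
Let $Q_\e$ be equilibria of bounded energy whose bubbles at $p\in\Omega$ form a tower of height $k\ge1$. Then
\begin{equation}\label{eq:bal}
\frac{\e^2}{\lambda_1^2}\,\mcW(\omega_1)=\pi\,\frac{\lambda_i}{\lambda_{i+1}}\,\big(A_{i+1}:B_i+o(1)\big),\qquad i=1,\dots,k.
\end{equation}
For small fixed $\delta>0$, the bulk energy $\e^{-2}\int_{B_\delta(p)}f(Q_\e)$ equals $1+o(1)$ times the left-hand side.
\end{theorem}

\begin{remark}
In particular $A_{i+1}:B_i\ge0$, which restricts the relative orientation of consecutive bubbles. If all these numbers are positive, each ratio $\lambda_i/\lambda_{i+1}$ has order $\e^{2/(2k+1)}$. A single bubble then has size given by $\lambda^3\sim\e^2\mcW(\omega_1)/(\pi\nabla Q_0(p):B_1)$.
\end{remark}

\section{The energy spectrum: proof of Theorem~\ref{thm:spec}}\label{sec:spec}

\subsection{Min--max levels}
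Let $J=\diag(1,1,-1)$ and $\iota Q=JQJ$. Since $n_b$ is planar, $\iota$ is an isometric involution of $\mcU$ that preserves $\mcE_\e$. For $j\ge0$ put
\[
\Gamma_j=\{\gamma\in C(\Sp^j,\mcU):\gamma(-y)=\iota\gamma(y)\},\qquad
\ell_j(\e)=\inf_{\gamma\in\Gamma_j}\max_{y\in\Sp^j}\mcE_\e[\gamma(y)] .
\]
These levels are nondecreasing in $j$ and nonincreasing in $\e$. Also $\ell_0=\min\mcE_\e\le C$, because $n_b$ has a smooth $\Sp^2$-valued extension.

The functional $\mcE_\e$ is smooth and coercive, and its $H^1$-gradient is a compact perturbation of the identity. So it satisfies the Palais--Smale condition. We use the deformation lemma \cite[Chapter II, \S3]{Str} in the following form. Let $\mathcal O$ be an invariant neighbourhood of the set of critical points at level $\ell$; we may take $\mathcal O$ empty if that set is. Then there are $\delta>0$ and a continuous map of $\mcU$ that commutes with $\iota$, does not increase $\mcE_\e$, and sends
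\begin{equation}\label{eq:def}
\{\mcE_\e\le\ell+\delta\}\quad\text{into}\quad\{\mcE_\e\le\ell-\delta\}\cup\mathcal O .
\end{equation}
In particular every $\ell_j(\e)$ is a critical value. Theorem~\ref{thm:spec} is then a consequence of the next two lemmas.

\subsection{The gaps are bounded}

\begin{lemma}\label{lem:gap}
There is a constant $D_*$, independent of $j$ and $\e$, such that $\ell_{j+1}\le\ell_j+D_*$. For the unit disc with $n_b(x)=x$ one can take $D_*=8\pi s_+^2$.
\end{lemma}

\begin{proof}
Assume that $\Omega$ is star-shaped about $0$, and let $\rho$ be the $1$-homogeneous function equal to $1$ on $\partial\Omega$. For $\sigma\in(0,1]$ define, on $\{\sigma\le\rho\le1\}$,
\[
G_\sigma=Q\big[\sin\theta_\sigma\;n_b(x/\rho)+\cos\theta_\sigma\;e_3\big],\qquad \theta_\sigma=2\arctan\max\{\rho,\sigma/\rho\}.
\]
On both boundary curves $\theta_\sigma=\pi/2$. Since $|\nabla G_\sigma|\le C\rho^{-1}\max\{\rho,\sigma/\rho\}$, the number $D_*=\sup_\sigma\mcE_0[G_\sigma]$ is finite. In the radial case the director of $G_\sigma$ consists of two conformal pieces, each covering part of a hemisphere once. Hence $D_*\le8\pi s_+^2$ there.

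For $Q\in\mcU$, let $Q^\sigma$ equal $Q(x/\sigma)$ on $\sigma\Omega$ and $G_\sigma$ elsewhere. The map $(\sigma,Q)\mapsto Q^\sigma$ is continuous into $\mcU$, with $Q^1=Q$, and
\begin{equation}\label{eq:shrink}
\mcE_\e[Q^\sigma]\le D_*+\int_\Omega\frac12|\nabla Q|^2+\frac{\sigma^2}{\e^2}f(Q).
\end{equation}

Let $\gamma\in\Gamma_j$ have maximal energy $\ell$, and let $\delta>0$. Let $P\in\mcU$ be the componentwise harmonic extension of the boundary data. We contract $\gamma$ in two stages. First we deform $Q=\gamma(y)$ through the maps $Q^\sigma$ until $\sigma$ reaches a small value $\sigma_0$. By \eqref{eq:shrink} the energy stays below $\ell+D_*$. Then we follow the path $((1-\tau)Q+\tau P)^{\sigma_0}$, $0\le\tau\le1$. The Dirichlet energy of $(1-\tau)Q+\tau P$ is at most that of $Q$. Its integral of $f$ is bounded uniformly in $y$ and $\tau$. So for small $\sigma_0$ the energy stays below $\ell+D_*+\delta$.

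The final map $P^{\sigma_0}$ does not depend on $y$. Thus $\gamma$ extends to the upper hemisphere of $\Sp^{j+1}$ with energy at most $\ell+D_*+\delta$. Extending it to the lower hemisphere by $\iota$ gives an element of $\Gamma_{j+1}$ with the same bound.
\end{proof}

\subsection{The levels reach logarithmic height}

\begin{lemma}\label{lem:top}
We have $\sup_j\ell_j(\e)\ge\pi s_+^2|m||\log\e|-C$.
\end{lemma}

\begin{proof}
Let $\ell_*=\min\{\mcE_\e[Q]:Q\in\mcU,\ \iota Q=Q\}$ and take $\ell<\ell_*$. The set $\{\mcE_\e\le\ell\}$ is compact in $L^2$, and $Q-\iota Q$ does not vanish on it. So there is an $L^2$-orthogonal projection, of some finite rank $N$, that annihilates $Q-\iota Q$ for no $Q$ in this set. Any $\gamma\in\Gamma_j$ with energy at most $\ell$ then gives an odd map $\Sp^j\to\RR^N\setminus\{0\}$. The Borsuk--Ulam theorem forces $j<N$. Hence $\sup_j\ell_j\ge\ell_*$.

It remains to bound $\ell_*$ from below. This bound is contained in \cite{BPP}; we give a short proof. The matrices fixed by $\iota$ are those with $e_3$ as an eigenvector. Among them, the zero set $Z$ of $f$ consists of the round circle $\{Q[n]:n\cdot e_3=0\}$, of radius $s_+/\sqrt2$, and the point $Q[e_3]$. On this subspace $f\ge\kappa\dist(\cdot,Z)^2$.

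The point $Q[e_3]$ is at distance $\sqrt2s_+$ from every point of the circle, and this is the diameter of the circle. Map the circle onto $\Sp^1$ by a similarity, and send $Q[e_3]$ to any point of $\Sp^1$. This map of $Z$ is $(\sqrt2/s_+)$-Lipschitz. By Kirszbraun's theorem it extends to a map $\Phi$ into the closed unit disc with the same Lipschitz constant. If $\iota Q=Q$, then $u=\Phi(Q)$ has boundary degree $\pm2m$, and
\[
\mcE_\e[Q]\ge\frac{s_+^2}2\int_\Omega\frac12|\nabla u|^2+\frac{\kappa}{\e^2}(1-|u|^2)^2\ge\frac{s_+^2}2\cdot2\pi|m||\log\e|-C .
\]
The last step is the lower bound $\pi|\deg|\,|\log\e|-C$ for the Ginzburg--Landau energy with fixed smooth boundary data \cite{BBH}.
\end{proof}

\section{Bubbling: proof of Theorem~\ref{thm:bub}}\label{sec:bub}

We often drop the index $\e$. We write $d=\dist(u,\mcN)$, and $E(A)$ for the energy of $u$ in a set $A$. If $x_\e$ stays in a compact subset of $U$ and $\e\ll r_\e\le1$, then $u_\e(x_\e+r_\e\cdot)$ is again admissible, with parameter $\e/r_\e$.

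Fix $\delta_0>0$ so small that the nearest point projection $\Pi$ onto $\mcN$ is smooth where $d\le\delta_0$, and that there
\begin{equation}\label{eq:near}
F\simeq d^2\simeq|\nabla F|^2,\qquad \nabla F(u)\cdot(u-\Pi u)\ge\kappa d^2,\qquad \nabla F(u)=D^2F(\Pi u)(u-\Pi u)+O(d^2).
\end{equation}
The symbol $\simeq$ means that the ratio lies between two positive constants. The leading term in the last formula is normal to $\mcN$ at $\Pi u$. It follows that $|\Delta u|\simeq\e^{-2}d$ and $V\simeq\e^2|\Delta u|^2$ where $d\le\delta_0$.

Given a centre $x_0$, we use coordinates $x=x_0+r(\cos\phi,\sin\phi)$ with $r=e^t$, and set
\[
g(t)=\max_{|x-x_0|=r}r|\nabla u|,\qquad h(t)=\max_{|x-x_0|=r}r^2|\Delta u| .
\]
Multiplying the equation by $(x-x_0)\cdot\nabla u$ gives the Pohozaev identity
\begin{equation}\label{eq:poh}
\int_0^{2\pi}\Big(\frac12|u_\phi|^2-\frac12|u_t|^2+r^2V\Big)d\phi=\int_{B_r(x_0)}\big(2+(x-x_0)\cdot\nabla\log\zeta\big)V .
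\end{equation}
For $r\le K^{-2}$ the right-hand side is at least $\int_{B_r(x_0)}V$, and so is nonnegative.

We use two facts from \cite{SU}. First, there is $\eta_0>0$ such that a smooth harmonic map with energy $\eta\le\eta_0$ on a disc $B$ satisfies $|\nabla u|^2\le C\eta/\dist(\cdot,\partial B)^2$. Second, isolated singularities of finite energy are removable.

\subsection{Local estimates}
Estimates of the following kind are known \cite{LW1,NZ,MRVS}. We prove the versions that we need.

\begin{lemma}\label{lem:loc}
Let $u_\e$ be admissible.
\begin{enumerate}
\item[(a)] We have $d\to0$ and $\e|\nabla u_\e|\to0$ locally uniformly.
\item[(b)] If $d\le\delta_0$ on $B_r(x)$, then $\e^{-2}d(x)\le C\sup_{B_r(x)}|\nabla u|^2+C\e^2r^{-4}$.
\item[(c)] If $\nabla u_\e$ is locally bounded, a subsequence converges in $C^1_\loc$ to a smooth harmonic map, and $V\to0$ locally uniformly.
\item[(d)] If $\limsup E(B_r(x))\le\eta\le\eta_0$, then $\limsup\,\sup_{B_{r/2}(x)}r^2|\nabla u_\e|^2\le C\eta$.
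\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $x_\e$ stay in a compact set. A subsequence of $u_\e(x_\e+\e\,\cdot)$ converges in $C^1_\loc(\RR^2)$ to a bounded solution $w$ of $\Delta w=\zeta_0\nabla F(w)$ with finite energy, where $\zeta_0$ is constant. Apply \eqref{eq:poh} to $w$ along radii $r\to\infty$ for which the left-hand side tends to zero. This gives $F(w)\equiv0$. So $\Delta w=0$, and $w$ is a constant in $\mcN$.

(b) The Hessian of $\dist(\cdot,\mcN)^2$ is nonnegative on $\mcN$, so it is at least $-Cd$ nearby. With \eqref{eq:near} we get
\begin{equation}\label{eq:dist}
\Delta(d^2)\ge2\kappa\e^{-2}d^2-Cd|\nabla u|^2\ge\kappa\e^{-2}d^2-C\e^2|\nabla u|^4 .
\end{equation}
On the square $|y_1|,|y_2|\le r/2$ centred at $x$, compare $d^2$ with
\[
C\e^4\sup|\nabla u|^4+\delta_0^2\,\frac{\cosh(\sqrt\kappa\,y_1/\e)+\cosh(\sqrt\kappa\,y_2/\e)}{\cosh(\sqrt\kappa\,r/2\e)} .
\]
At $y=0$ the second term is at most $C(\e/r)^8$.

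(c) By (a) and (b), $d=O(\e^2)$ locally. So $\Delta u_\e$ is locally bounded and $V=O(\e^2)$. By \eqref{eq:near} the tangential part of $\Delta u_\e$ tends to zero. The $C^1$ limit is therefore weakly harmonic, hence smooth.

(d) Let $y_\e$ maximise $(\frac34r-|y-x|)|\nabla u_\e(y)|$ on $\overline B_{3r/4}(x)$. Suppose the maximum is unbounded. Rescale about $y_\e$ by the length $|\nabla u_\e(y_\e)|^{-1}$, which is much larger than $\e$ by (a). The new maps have gradient at most $2$ on discs that exhaust $\RR^2$. By (c) they converge to a bubble of energy at most $\eta_0$, which is impossible. So (c) applies in $B_{3r/4}(x)$, and the small-energy estimate for the limit gives the claim.
\end{proof}

Consequently, along a subsequence, $u_\e$ converges in $C^1_\loc$ off a finite set $\Sigma$ to a harmonic map $u_0$, which is smooth in $U$. The energy densities converge to
\[
\tfrac12|\nabla u_0|^2+\sum_{p\in\Sigma}\Theta_p\delta_p,\qquad \Theta_p\ge\eta_0 .
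\]

\subsection{The neck estimate}
For $t_-<t_+$ set $w_\alpha(t)=e^{-\alpha(t-t_-)}+e^{-\alpha(t_+-t)}$.

\begin{lemma}\label{lem:neck}
There are $\eta_1>0$ and $C$, depending only on $F$ and $K$, with the following property. Let $u$ solve the equation in \eqref{eq:adm} on the whole disc of radius $e^{t_++1}\le K^{-2}$ about $x_0$, with $d\le\delta_0$ there. Assume that $e^{t_-}\ge\e$ and that $g\le\eta_1$ on $[t_--1,t_++1]$. Then, for $t\in[t_-,t_+]$,
\begin{equation}\label{eq:neck}
g(t)\le Cw_1(t),\qquad h(t)\le Cw_2(t),\qquad \int_{B_{e^t}(x_0)}V\le Cw_2(t).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:loc}(b) on the disc of radius $r/2$ about a point of the circle $|x-x_0|=r$. Since $\e/r\le e^{-(t-t_-)}$, we get
\begin{equation}\label{eq:h}
h(t)\le C\sup_{|s-t|\le1}g(s)^2+Cw_2(t).
\end{equation}
We also have $r^2V\le C(\e/r)^2h^2\le Ch^2$.

Let $\bar u(t)$ be the mean of $u$ over the circle. Put $v=u-\bar u$ and $y(t)=\|v(t,\cdot)\|_{L^2(\Sp^1)}$. By Wirtinger's inequality,
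\[
\tfrac12(y^2)''=\|v_t\|^2+\|v_\phi\|^2+\langle v,u_{tt}+u_{\phi\phi}\rangle\ge(y')^2+y^2-Chy .
\]
So $y''\ge y-Ch$ where $y>0$. The maximum principle gives
\begin{equation}\label{eq:y}
y(t)\le Cw_1(t)+C\int_{t_-}^{t_+}e^{-|t-s|}h(s)\,ds .
\end{equation}
For $t\in[t_-+1,t_+-1]$, interior estimates for the Laplacian give $|v_t|+|v_\phi|\le C\sup_{|s-t|\le1}(y+h)$.

The mean $\bar u$ is controlled by the sign in \eqref{eq:poh}:
\[
2\pi|\bar u'|^2\le\int_0^{2\pi}|u_t|^2\,d\phi\le\int_0^{2\pi}\big(|v_\phi|^2+2r^2V\big)\,d\phi .
\]
Hence
\begin{equation}\label{eq:g}
g(t)\le C\sup_{|s-t|\le1}\big(y(s)+h(s)\big)\qquad\text{for }t\in[t_-+1,t_+-1].
\end{equation}

Let $M$ be the maximum of $g/w_{3/4}$ on $[t_--1,t_++1]$. By \eqref{eq:h}, $h\le C(1+\eta_1M)w_{3/4}$. By \eqref{eq:y} and \eqref{eq:g} the same bound holds for $g$ on $[t_-+1,t_+-1]$. On the rest of the interval it is trivial. So $M\le C(1+\eta_1M)$, and $M\le C$ if $\eta_1$ is small.

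Now \eqref{eq:h} gives $h\le Cw_{3/2}$. Then \eqref{eq:y} and \eqref{eq:g} give $g\le Cw_1$, and \eqref{eq:h} gives $h\le Cw_2$. The last bound in \eqref{eq:neck} follows from \eqref{eq:poh}, whose left-hand side is at most $C(g^2+h^2)$.
\end{proof}

\subsection{Proof of (i): the energy identity and the absence of necks}
Fix $p\in\Sigma$, with mass $\Theta=\Theta_p$. We claim that there are finitely many bubbles at $p$, with the convergence and separation properties stated in (i), whose energies add up to $\Theta$. We also claim that their sum $\mcB_\e$, formed as in \eqref{eq:dec}, satisfies
\begin{equation}\label{eq:claim}
\lim_{\delta\to0}\limsup_{\e\to0}\Big(\|u_\e-u_0(p)-\mcB_\e\|_{L^\infty(B_\delta(p))}+\|\nabla(u_\e-\mcB_\e)\|_{L^2(B_\delta(p))}+\int_{B_\delta(p)}V\Big)=0 .
\end{equation}
Together with the $C^1_\loc$ convergence off $\Sigma$, this gives (i).

Fix a small $\eta\in(0,\eta_0/4)$. We argue by induction on the least integer $N$ with $\Theta\le N\eta$, for all admissible sequences at once. For $N\le4$ there is nothing to prove, since $\Theta\ge\eta_0$.

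Choose $\delta\le K^{-2}$ so that $\overline B_{2\delta}(p)\subset U$ contains no other point of $\Sigma$ and $u_0$ has energy less than $\eta$ there. Among the discs with centre in $\overline B_\delta(p)$ and energy $\Theta-\eta$, let $B_\lambda(x_\e)$ have the least radius. Then $\lambda\to0$ and $x_\e\to p$. Also $\lambda\gg\e$, by Lemma~\ref{lem:loc}(a). For small $\e$, the annulus $B_\delta(x_\e)\setminus B_\lambda(x_\e)$ has energy at most $2\eta$.

Along a subsequence, the maps $u_\e(x_\e+\lambda\,\cdot)$ converge to a harmonic map $\omega:\RR^2\to\mcN$ of finite energy, off finitely many concentration points in $\overline B_1$. By the minimality of $\lambda$, each of these points has mass at most $\Theta-\eta$. So the induction hypothesis applies to each of them.

Apply Lemma~\ref{lem:loc}(d) to rescalings about arbitrary sequences of points in the annulus. If $\eta$ was chosen small enough, this gives $g\le\eta_1$ on $[\log\lambda+1,\log\delta-1]$ for small $\e$. By Lemma~\ref{lem:neck}, the energy and the oscillation of $u_\e$ on
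\[
\{R\lambda<|x-x_\e|<1/R\}
\]
are at most $C/R$, for all large $R$, with $C$ independent of $R$ and $\e$. It follows that $\omega(\infty)=u_0(p)$. It also follows that $\Theta$ is the energy of $\omega$ plus the masses of the new concentration points.

Take the bubbles given by the induction hypothesis, and add $(\omega,x_\e,\lambda)$ if $\omega$ is nonconstant. They are separated by construction. On $B_{R\lambda}(x_\e)$, the quantities in \eqref{eq:claim} tend to zero by the induction hypothesis. On the neck, both $u_\e-u_0(p)$ and $\mcB_\e$ are small in supremum and in energy when $R$ is large. This proves the claim. \qed

\subsection{Proof of (ii): the size of the bubbles}
Let $p\in\Sigma$, and let $x_\e\to p$ be any centres. For the bubbles at $p$ put
\[
t_i=\log(\lambda_i+|x_i-x_\e|).
\]
A bubble satisfies $|\nabla\omega_i(y)|\le C(1+|y|)^{-2}$. So on the circle $|x-x_\e|=e^t$, with $|t-t_i|\ge1$, the $i$-th term of \eqref{eq:dec} has gradient at most $Ce^{-t}e^{-|t-t_i|}$. By (i) and Lemma~\ref{lem:loc}(d), there is therefore $R_0$ such that, for small $\e$,
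\begin{equation}\label{eq:small}
g(t)\le\eta_1\quad\text{whenever }t\le-R_0\text{ and }|t-t_i|\ge R_0\text{ for all }i .
\end{equation}
For radii of order $\e$ or less we use Lemma~\ref{lem:loc}(a) instead of (d).

Now let $x_\e$ maximise $|\nabla u_\e|$ on a small closed disc about $p$, and put $\lambda=|\nabla u_\e(x_\e)|^{-1}$. Then $x_\e\to p$ and $\e\ll\lambda\ll1$. By Lemma~\ref{lem:loc}(c), along a subsequence, $u_\e(x_\e+\lambda\,\cdot)$ converges in $C^1_\loc(\RR^2)$ to a bubble $\omega$. Since $\omega$ is bounded and nonconstant, $\Delta\omega\not\equiv0$. Using $V\simeq\e^2|\Delta u|^2$ and lower semicontinuity, we find $R$ such that
\begin{equation}\label{eq:low}
\int_{B_{R\lambda}(x_\e)}V\ge\kappa\,\e^2/\lambda^2 .
\end{equation}

One of the $t_i$ stays within a bounded distance of $\log\lambda$. Otherwise, by (i), the energy in every annulus at scale $\lambda$ would tend to zero along a subsequence, and $\omega$ would be constant. There are at most $k-1$ other numbers $t_i$. So $[\log\lambda,0]$ contains an interval of length at least $\frac1k|\log\lambda|-C$ to which Lemma~\ref{lem:neck} applies, by \eqref{eq:small}. At its midpoint $w_2\le C\lambda^{1/k}$. Comparing \eqref{eq:neck} with \eqref{eq:low} gives
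\[
\e^2/\lambda^2\le C\lambda^{1/k},\qquad\text{that is,}\qquad\lambda\ge\kappa\,\e^{\frac{2k}{2k+1}} .
\]
Every subsequence has a further subsequence on which this holds, so it holds for the whole sequence. Away from $\Sigma$ the gradient is locally bounded. This proves the first bound in \eqref{eq:rate}. The second follows from Lemma~\ref{lem:loc}(b). \qed

\section{The balance law: proof of Theorem~\ref{thm:bal}}\label{sec:bal}

We place the origin of polar coordinates at the common centre $x_\e$. We evaluate the two sides of \eqref{eq:poh} in the middle of each neck.

\subsection{The bulk energy}
The sum of the bubbles has gradient at most $C/(\lambda_1+r)$. By \eqref{eq:dec}, for any sequence of points near $p$, the disc of radius $\kappa(\lambda_1+r)$ about the point has small energy. Parts (d) and (b) of Lemma~\ref{lem:loc} then give, near $p$,
\begin{equation}\label{eq:dom}
|\nabla Q_\e|\le\frac C{\lambda_1+r},\qquad V\le\frac{C\e^2}{(\lambda_1+r)^4}.
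\end{equation}

Consider $\widetilde Q=Q_\e(x_\e+\lambda_1\cdot)$, with parameter $\tilde\e=\e/\lambda_1$. It converges in $C^1_\loc(\RR^2)$ to $\omega_1=Q[n]$. The field $Y=\tilde\e^{-2}(\widetilde Q-\Pi\widetilde Q)$ is locally bounded and normal to $\mcS_*$ at $\Pi\widetilde Q$. By \eqref{eq:near}, $\Delta\widetilde Q=D^2f(\Pi\widetilde Q)Y+o(1)$, and so $D\Pi(\widetilde Q)\Delta\widetilde Q\to0$. The harmonic map equation reads $\Delta\omega_1=D^2\Pi(\omega_1)(\nabla\omega_1,\nabla\omega_1)$. Hence, locally uniformly,
\[
\tilde\e^2\Delta Y=\Delta\widetilde Q-\Delta(\Pi\widetilde Q)=D^2f(\omega_1)Y-\Delta\omega_1+o(1).
\]

Fix a point $y$ and rescale about it by $\tilde\e$. Any limit of $Y$ is a bounded entire solution of
\[
\Delta Y=D^2f(\omega_1(y))Y-\Delta\omega_1(y),
\]
with values in the normal space at $\omega_1(y)$. The Hessian is positive definite on that space, so the only such solution is the constant one. Since $n$ is conformal, $\Delta\omega_1=-3|\nabla n|^2\omega_1$, which lies in the eigenspace of $\nu$. Therefore $Y(y)\to\nu^{-1}\Delta\omega_1(y)$, and
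\[
\tilde\e^{-4}f(\widetilde Q)\to\frac{|\Delta\omega_1|^2}{2\nu}=\frac{3s_+^2}{\nu}|\nabla n|^4\qquad\text{pointwise.}
\]
By \eqref{eq:dom} and dominated convergence, for small fixed $\delta$,
\begin{equation}\label{eq:bulk}
\int_{B_r(x_\e)}V=(1+o(1))\,\frac{\e^2}{\lambda_1^2}\,\mcW(\omega_1)\qquad\text{whenever }\lambda_1\ll r\le\delta .
\end{equation}
This proves the last assertion of the theorem.

\subsection{The middle of a neck}
Fix $i$. Put $t_i=\log\lambda_i$, $q=\lambda_i/\lambda_{i+1}$ and $t_*=\frac12(t_i+t_{i+1})$. By \eqref{eq:small} and Lemma~\ref{lem:neck}, on $[t_i+R_0+1,\,t_{i+1}-R_0-1]$ we have
\[
g\le Cw,\qquad h\le Cw^2,\qquad\text{where }w=e^{t_i-t}+e^{t-t_{i+1}} .
\]
On $[t_*-1,t_*+1]$ this gives $g\le C\sqrt q$ and $h\le Cq$. Expand in Fourier modes:
\[
Q_\e=\bar Q(t)+M(t)e_r+Q^\sharp .
\]
Here $e_r=(\cos\phi,\sin\phi)$, each $M(t):\RR^2\to\mcS_0$ is linear, and $Q^\sharp$ contains the modes of order at least two.

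\emph{Higher modes.} As in Lemma~\ref{lem:neck}, the norm $y=\|Q^\sharp(t,\cdot)\|_{L^2(\Sp^1)}$ satisfies $y''\ge4y-Ch$ where it is positive. Hence $y\le Cw^{3/2}$. By interior estimates, $|Q^\sharp_t|+|Q^\sharp_\phi|\le Cq^{3/4}$ at $t_*$.

\emph{The mean.} Near $t_*$, both $Z=Q_\e-\Pi Q_\e$ and $Z_{tt}+Z_{\phi\phi}$ are $O(q)$. So $Z_t=O(q)$ at $t_*$. Let $P$ be one value of $\Pi Q_\e$ on the circle $t=t_*$. On that circle $Q_\e-P$ and $\partial_tQ_\e$ are $O(\sqrt q)$. It follows that $\bar Q'(t_*)$ is within $O(q)$ of the tangent space $T_P\mcS_*$.

The matrix $\nabla f(Q)$ commutes with $Q$. This gives the conservation law $\dv[Q_\e,\nabla Q_\e]=0$, where $[\cdot,\cdot]$ is the commutator; see also \cite{GM}. Integrating over the disc, we get $\int_0^{2\pi}[Q_\e,\partial_tQ_\e]\,d\phi=0$. Hence $[P,\bar Q'(t_*)]=O(q)$. Since $|[P,\xi]|=s_+|\xi|$ for $\xi\in T_P\mcS_*$, we conclude that $\bar Q'(t_*)=O(q)$.

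\emph{The first mode.} We have $|M''-M|\le Ch$. Set
\[
X_-=e^{t-t_i}(M-M'),\qquad X_+=e^{t_{i+1}-t}(M+M').
\]
On the left half of the neck, $|X_-'|\le Ce^{t-t_i}h\le Ce^{t_i-t}$. So $X_-(t_*)=X_-(t_i+R)+O(e^{-R})$ for large fixed $R$. The $C^1$ convergence to $\omega_i$ on the circle $t=t_i+R$ gives $X_-(t_i+R)=2B_i+O(e^{-R})+o(1)$. Letting $\e\to0$ and then $R\to\infty$, we find $X_-(t_*)\to2B_i$. In the same way $X_+(t_*)\to2A_{i+1}$. At $t_*$, therefore,
\[
|M|^2-|M'|^2=q\,X_+:X_-=4q\,\big(A_{i+1}:B_i+o(1)\big).
\]

The modes are orthogonal, and $r^2V=O(q^2)$ at $t_*$. So the left-hand side of \eqref{eq:poh} at $t_*$ is
\[
\frac\pi2\big(|M|^2-|M'|^2\big)+O(q^{3/2})=2\pi q\,\big(A_{i+1}:B_i+o(1)\big).
\]
The right-hand side is twice \eqref{eq:bulk}. This proves \eqref{eq:bal}. \qed

\section{Applications to radial anchoring on the disc}\label{sec:disc}

\subsection{Towers and log-periodic singularities: main result}
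Let $\Omega$ be the unit disc $D$ and let $n_b(x)=(x,0)$. We call $Q$ \emph{symmetric} if
\[
Q(Rx)=\widetilde RQ(x)\widetilde R^t\quad\text{for all }R\in O(2),\qquad\text{where }\widetilde R=\diag(R,1).
\]
Define
\[
\omega^\pm(x)=Q\Big[\frac{(\pm2x,\ 1-|x|^2)}{1+|x|^2}\Big],\qquad q_k=\Big(\frac{4\e^2}{\nu}\Big)^{\frac1{2k+1}} .
\]
On $\RR^2$ the maps $\omega^\pm$ are bubbles of energy $8\pi s_+^2$, equal to $Q[e_3]$ at $0$ and at infinity. Their restrictions to $D$ are the two Oseen--Frank minimisers, of energy $4\pi s_+^2$.

\begin{theorem}\label{thm:disc}
The following hold as $\e\to0$.
\begin{enumerate}
\item[(i)] Let $Q_\e$ be symmetric equilibria of bounded energy. Along a subsequence there are $k\ge0$, alternating signs $\sigma_1,\dots,\sigma_{k+1}$, and scales $\lambda_i=(1+o(1))q_k^{\,k+1-i}$ such that
\[
Q_\e-\omega^{\sigma_{k+1}}-\sum_{i=1}^k\big(\omega^{\sigma_i}(\cdot/\lambda_i)-Q[e_3]\big)\to0\quad\text{in }H^1(D)\cap L^\infty(D).
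\]
The energy tends to $4\pi s_+^2(2k+1)$. If $k\ge1$, then $\|\nabla Q_\e\|_{L^\infty}=(4s_++o(1))\,q_k^{-k}$.
\item[(ii)] Every height occurs. For each $k\ge1$ and all small $\e$ there is a symmetric equilibrium $Q_{\e,k}$ with
\begin{equation}\label{eq:exp}
\mcE_\e[Q_{\e,k}]=4\pi s_+^2(2k+1)\big(1-4q_k+o(q_k)\big).
\end{equation}
\item[(iii)] For each $\beta\in(0,\pi s_+^2]$ there are symmetric equilibria $Q_\e$ of energy $\beta|\log\e|+O(1)$. Along a subsequence they converge in $C^1_\loc(\overline D\setminus\{0\})$ to $Q[\sin\theta\,e_r+\cos\theta\,e_3]$, where $\theta$ is a nonconstant periodic function of $t=\log r$. Moreover,
\[
\sin^2\theta-(\theta')^2\equiv\alpha\in(0,1),\qquad \frac1{\e^2}\int_Df(Q_\e)\to\pi s_+^2\alpha ,
\]
and different values of $\beta$ give different values of $\alpha$.
\end{enumerate}
\end{theorem}

\subsection{Estimates for symmetric equilibria}
No energy bound is assumed in this subsection. For a symmetric equilibrium, $|Q_\phi|$, $|Q_t|$, $d$ and $V$ depend only on $r$. Also $|Q_\phi|+|Q_{\phi\phi}|\le C|Q|\le C$. Identity \eqref{eq:poh} becomes
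\begin{equation}\label{eq:ham}
\mcH(t):=\frac12|Q_\phi|^2-\frac12|Q_t|^2+r^2V=\frac1\pi\int_{B_r}V .
\end{equation}
At $r=1$ we have $V=0$ and $|Q_\phi|^2=2s_+^2$. Hence $\int_DV\le\pi s_+^2$.

\begin{lemma}\label{lem:ode}
There are $R$ and $C$ such that every symmetric equilibrium satisfies $r|\nabla Q|\le C$ in $D$, and
\[
d\le C\e^2/r^2,\qquad r^2V\le C\e^2/r^2,\qquad |Q_{tt}|\le C\qquad\text{for }R\e\le r\le1 .
\]
\end{lemma}

\begin{proof}
Elliptic estimates at scale $\e$ give $|\nabla Q|\le C/\e$ up to the boundary. Fix a small $\delta_1\le\delta_0$. If $d\ge\delta_1$ at a radius $r\ge\e$, then $d\ge\delta_1/2$ on a ring of width $\kappa\e$, and so $\int_DV\ge\kappa r/\e$. Thus $d\le\delta_1$ for $r\ge R\e$.

In that range \eqref{eq:ham} gives $|Q_t|^2\le C+C(r/\e)^2d^2$. Insert this in the first inequality of \eqref{eq:dist}. For $\delta_1$ small we obtain
\[
(d^2)''\ge\kappa(r/\e)^2d^2-C(\e/r)^2 .
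\]
After enlarging $R$, a large multiple of $(\e/r)^4$ is a supersolution on $R\e\le r\le1$ and dominates $d^2$ at both ends. So $d\le C\e^2/r^2$. The other bounds follow from \eqref{eq:ham} and \eqref{eq:EL}.
\end{proof}

Now take a sequence of symmetric equilibria. After passing to a subsequence, $\int_DV\to\pi s_+^2\alpha$ for some $\alpha\in[0,1]$. Let $\e\ll\lambda\le1$. By Lemma~\ref{lem:ode} and the argument for Lemma~\ref{lem:loc}(c), a subsequence of $Q_\e(\lambda\,\cdot)$ converges to a symmetric harmonic map. The convergence is in $C^1$ on compact sets away from the origin, including the boundary circle if $\lambda\not\to0$.

By reflection symmetry, $e_\phi$ is an eigenvector of $Q_\e$. The points of $\mcS_*$ with this eigenvector are the circle of tensors $Q[\sin\theta\,e_r+\cos\theta\,e_3]$ and the isolated point $Q[e_\phi]$. The latter is excluded, because $\Pi Q_\e$ is continuous for $r\ge R\e$ and equals $Q[e_r]$ at $r=1$. Lemma~\ref{lem:ode} also gives $\mcH(0)-\mcH(t)\le C\e^2/r^2$. So every such limit is described by an angle $\theta(t)$ with
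\begin{equation}\label{eq:pend}
\theta''=\sin\theta\cos\theta,\qquad \sin^2\theta-(\theta')^2=\alpha .
\end{equation}

The solutions of \eqref{eq:pend}, modulo $\pi$ and translations in $t$, are as follows:
\begin{itemize}
\item for $\alpha=0$, the constant $0$ and $\pm2\arctan e^t$;
\item for $0<\alpha<1$, one nonconstant periodic solution;
\item for $\alpha=1$, the constant $\pi/2$.
\end{itemize}
In each case the mean of $(\theta')^2+\sin^2\theta$ over an interval of length $T$ converges as $T\to\infty$, uniformly over all solutions and intervals. Call the limit $\Lambda(\alpha)$. We have $\Lambda(0)=0$, $\Lambda(1)=1$ and $\Lambda(\alpha)\ge\alpha$.

The energy per unit $t$ of a limit map is $2\pi s_+^2((\theta')^2+\sin^2\theta)$. For each fixed $R$, the energy of $Q_\e$ in $B_{R\e}$ is bounded. Cut the remaining range of $t$ into intervals of length $T$, and use the compactness above on each. Letting $\e\to0$ and then $T\to\infty$, we obtain
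\begin{equation}\label{eq:avg}
\mcE_\e[Q_\e]/|\log\e|\to2\pi s_+^2\Lambda(\alpha).
\end{equation}

\subsection{Proof of (i)}
By \eqref{eq:avg}, $\alpha=0$. The boundary condition shows that the limit map is $\omega^+$ or $\omega^-$. We apply Theorem~\ref{thm:bub} in $D$. Near $\partial D$ the convergence follows from Lemma~\ref{lem:ode}.

Since $r|\nabla Q_\e|\le C$, each ratio $|x_i|/\lambda_i$ is bounded; otherwise $\omega_i$ would be constant. So all bubbles can be centred at the origin, and they form a tower of some height $k\ge0$. By \eqref{eq:pend}, after multiplying $\lambda_i$ by a constant, each bubble is some $\omega^{\sigma_i}$. The limit of the energy is then $4\pi s_+^2+8\pi s_+^2k$.

For $\omega^\sigma$ a direct computation gives
\[
Ay=2\sigma s_+(y\otimes e_3+e_3\otimes y),\qquad B=-A,\qquad
\mcW(\omega^\sigma)=\frac{3s_+^2}\nu\int_{\RR^2}\frac{64\,dy}{(1+|y|^2)^4}=\frac{64\pi s_+^2}\nu .
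\]
Thus $A_{i+1}:B_i=-16s_+^2\sigma_i\sigma_{i+1}$. By Theorem~\ref{thm:bal} the signs alternate, and
\[
\frac{\lambda_i}{\lambda_{i+1}}=(1+o(1))\frac{4\e^2}{\nu\lambda_1^2},\qquad i=1,\dots,k.
\]
The product of these $k$ ratios is $\lambda_1$. Hence each ratio is $(1+o(1))q_k$.

The formula for the gradient follows from \eqref{eq:dom}, Lemma~\ref{lem:ode}, the $C^1_\loc$ convergence at scale $\lambda_1$, and $\max|\nabla\omega^\pm|=4s_+$. For later use we note that Theorem~\ref{thm:bal} and Lemma~\ref{lem:ode} also give, for $k\ge1$,
\begin{equation}\label{eq:Vk}
\int_DV=(16\pi s_+^2+o(1))\,q_k .
\end{equation}

\subsection{Proof of (ii)}
The symmetric maps form a closed affine subspace of $\mcU$. It is preserved by $\iota$, by the gradient flow of $\mcE_\e$, and by the homotopies of Lemma~\ref{lem:gap}. So Section~\ref{sec:spec} applies within this subspace and produces symmetric equilibria. We keep the notation $\ell_j(\e)$ for their levels.

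We have $\ell_0\le4\pi s_+^2$ and $\ell_{j+1}\le\ell_j+8\pi s_+^2$. As $\e$ decreases to $0$, each $\ell_j(\e)$ therefore increases to a finite limit $\ell_j(0)$. By (i) this limit is an odd multiple of $4\pi s_+^2$. The limits start at $4\pi s_+^2$ and grow by at most $8\pi s_+^2$ at each step. They are unbounded by Lemma~\ref{lem:top}. Hence, given $k\ge1$, there is $j$ with
\[
\ell_j(0)=4\pi s_+^2(2k+1).
\]
Let $\mathcal K_\e$ be the nonempty compact set of symmetric equilibria at level $\ell_j(\e)$. By (i), every sequence chosen from these sets subconverges to a tower of height $k$. So \eqref{eq:Vk} holds uniformly on $\mathcal K_\e$.

Regard $\ell=\ell_j$ as a function of $\tau=\e^{-2}$. It is locally Lipschitz, because
\[
\ell(\tau)\le\ell(\tau')\le(\tau'/\tau)\,\ell(\tau)\qquad\text{for }\tau'\ge\tau .
\]
Fix $\tau$, and let $I_-$ and $I_+$ be the minimum and maximum of $I(Q)=\int_Df(Q)$ on $\mathcal K_\e$. Given $\eta>0$, let $\mathcal O$ be an invariant neighbourhood of $\mathcal K_\e$ on which $I_--\eta<I<I_++\eta$.

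By \eqref{eq:def} there is $\delta>0$ with the following property. There are elements of $\Gamma_j$ with maximal energy arbitrarily close to $\ell(\tau)$, each of whose values lies in $\mathcal O$ or has energy at most $\ell(\tau)-\delta$. The functional $I$ is bounded on these values. Using these maps as competitors at $\tau\pm z$, for small $z>0$, we find
\[
\ell(\tau+z)\le\ell(\tau)+z(I_++\eta),\qquad \ell(\tau-z)\le\ell(\tau)-z(I_--\eta).
\]
So $I_-\le\ell'(\tau)\le I_+$ wherever the derivative exists. With \eqref{eq:Vk} this gives, for almost every small $\e$,
\[
\e\,\frac{d\ell_j}{d\e}=-2\tau\ell'(\tau)=-(32\pi s_+^2+o(1))\,q_k .
\]
Since $\int_0^\e q_k\,d\e/\e=\frac{2k+1}2q_k$, integration yields
\[
\ell_j(\e)=4\pi s_+^2(2k+1)-16\pi s_+^2(2k+1)\,q_k+o(q_k).
\]
This is \eqref{eq:exp}, for any choice of $Q_{\e,k}\in\mathcal K_\e$.

\subsection{Proof of (iii)}
Lemmas~\ref{lem:gap} and~\ref{lem:top}, applied in the symmetric class, give equilibria of energy $\beta|\log\e|+O(1)$. Along a subsequence, \eqref{eq:pend} and \eqref{eq:avg} hold for some $\alpha\in[0,1]$. Then
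\[
\Lambda(\alpha)=\frac{\beta}{2\pi s_+^2}\in\Big(0,\frac12\Big].
\]
So $0<\alpha<1$, and $\theta$ is nonconstant and periodic. The same relation shows that $\alpha$ determines $\beta$. This completes the proof of Theorem~\ref{thm:disc}. \qed

\end{document}
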